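\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
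\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frG}{\mathfrak{G}}
\newcommand{\frM}{\mathfrak{M}}

\begin{document}

\title[The local moduli space of Einstein-Yang-Mills pairs]{A short construction of the local moduli space of Einstein-Yang-Mills pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunk, Mu\~noz and Shahbazi proved that the Einstein-Yang-Mills pairs in a slice through a given pair form an analytic subset of a finite-dimensional manifold tangent to the essential deformations. We give a short proof. The manifold comes from one fourth-order elliptic equation whose three terms are mutually orthogonal, and the analytic subset is the zero set of one function. The only computation is the injectivity of a principal symbol. No elliptic complex, Bianchi identity or variational structure is used. The same device identifies the moduli space locally with the quotient of this set by the isotropy group, without appeal to a slice theorem.
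\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Introduction and motivation}

The Einstein-Yang-Mills system $\cE(g,A)=0$ couples a Riemannian metric on a compact manifold to a connection on a principal bundle $P$, and is invariant under $\Aut(P)$. At a solution, let $L$ be the linearization of $\cE$ and let $D$ be the infinitesimal action of $\Aut(P)$. The space of \emph{essential deformations} is $\HH=\Ker L\cap\Ker D^*$. The main theorem of \cite[\S 5.3]{BMS} states that the solutions in a small slice form an analytic subset of a finite-dimensional analytic submanifold $\cZ$ with tangent space $\HH$.

The prototypes are Koiso's theorems for Einstein metrics \cite[Theorem 3.1]{Koiso} and Yang-Mills connections \cite{KoisoYM}. His method has been carried over to Ricci solitons \cite{PS} and $\G_2$-solitons \cite{WW}. An abstract version is given in \cite{DR2}, and a recent analytic model for toric Einstein metrics in \cite[Proposition 4.4]{LS}. The method restricts the equation to a slice and projects it onto the image of its linearization, so this image has to be understood first. In \cite{PS} this is done through a Bianchi identity. In \cite{BMS} it is done by computing $L$, placing it in a self-adjoint four-term elliptic complex and applying Hodge theory. The slice there comes from the tame slice theorem of \cite{DR}, which rests on the Nash-Moser theorem. The usual alternative is to add a second-order gauge term to the equation. One then needs the Bianchi identity to show that this term vanishes on solutions, as in \cite[Lemme I.1.4]{Biquard}.

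\subsection*{Main results}

We replace these steps by one equation. Let $\E$ be the chart defining the slice and let $\Pi$ be the orthogonal projection onto $\HH$. For small $k\in\HH$ we solve:
\begin{equation}\label{eq:main}
L^*\cE(\E(y))+(DD^*)^2y+(\Pi y-k)=0 .
\end{equation}
The linearization in $y$ is $L^*L+(DD^*)^2+\Pi$. This is a sum of squares, and it is invertible as soon as $(L,D^*)$ has injective symbol. The three terms of \eqref{eq:main} are mutually orthogonal because $LD=0$, so they vanish separately. Hence the solutions $y=\psi(k)$ lie in the slice, form a graph over $\HH$, and include all nearby Einstein-Yang-Mills pairs in the slice. These pairs are the zeros of the analytic function $k\mapsto\|\cE(\E(\psi(k)))\|_{L^2}^2$. We never need the image of $L$, its lower-order terms, or its symmetry.

Section \ref{sec:system} fixes notation. Section \ref{sec:Kuranishi} contains the whole proof of the theorem of \cite{BMS}, which is Theorem \ref{thm:main} below. Section \ref{sec:moduli} is not needed for it. There we deduce the local description of the moduli space (Theorem \ref{thm:moduli}) and extend the result to arbitrary smooth slices tangent to $\Ker D^*$ (Corollary \ref{cor:any}). Appendix \ref{app} lists the textbook analysis that we use. No result of \cite{BMS} enters the proofs. We do not reprove the tame slice theorem or the four-dimensional results of that article.

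Several ideas are borrowed. Equation \eqref{eq:main} is modelled on Kuranishi's equation for complex structures \cite{Kuranishi}, in which an adjoint operator is applied to the integrability condition. Here the gauge term is squared to match orders, and no complex is required. Replacing a real analytic system by a sum of squares is standard. In Section \ref{sec:moduli}, the affine slice, the gauge fixing by the implicit function theorem and the compactness of isometries go back to Ebin and Palais, see \cite{Ebin,Viaclovsky}. The passage to metrics on $P$ is also used in \cite{BMS}.

\section{The Einstein-Yang-Mills system}\label{sec:system}

\subsection{The equations}

As in \cite{BMS}, $M$ is a closed connected oriented manifold of dimension $n>2$, and $\pi\colon P\to M$ is a principal bundle with compact structure group $\G$. Its adjoint bundle $\frG_P$ carries the metric induced by an invariant inner product $\frc$, and $\kappa=\pm1$. Let $\Conf(P)$ be the space of smooth pairs $x=(g,A)$ of a metric and a connection, with the $C^\infty$ topology. It is open in an affine space modelled on $\Gamma(W)$, where:
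\[
W=(T^*M\odot T^*M)\oplus(T^*M\otimes\frG_P).
\]
Put $(F_A\circ F_A)(v,w)=\langle\iota_vF_A,\iota_wF_A\rangle_{g,\frc}$ and define $\cE\colon\Conf(P)\to\Gamma(W)$ by:
\[
\cE(g,A)=\Big(\Ric^g-\frac{\kappa}{n-2}|F_A|^2_{g,\frc}\,g+\kappa\,F_A\circ F_A\,,\ \dd_A^{g*}F_A\Big).
\]
The zeros of $\cE$ are the \emph{Einstein-Yang-Mills pairs}. The group $\Aut(P)$ of $\G$-equivariant diffeomorphisms of $P$ acts by pullback, and $\cE(u^*x)=u^*\cE(x)$. The \emph{moduli space} is $\frM=\cE^{-1}(0)/\Aut(P)$ with the quotient topology.

\begin{remark}
The operator used in \cite{BMS} is $\cE$ followed by $(r,b)\mapsto(\frac12\tr_g(r)g-r,\,2\kappa b)$. This map is invertible because $n>2$. The two operators therefore have the same zeros, and at a zero their linearizations have the same kernel.
\end{remark}

\subsection{Essential deformations and slices}

Fix an Einstein-Yang-Mills pair $x_0=(g_0,A_0)$, with isotropy group $\cI\subset\Aut(P)$. All $L^2$ products, formal adjoints and H\"older norms are defined by $g_0$, $A_0$ and $\frc$, so they are $\cI$-invariant. The $\G$-invariant vector fields on $P$ are the sections of $\cA_P=TP/\G$, which $A_0$ splits as $TM\oplus\frG_P$. Set:
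\[
L=\dd_{x_0}\cE,\qquad D(v,\tau)=(\mathcal{L}_vg_0,\ \dd_{A_0}\tau+\iota_vF_{A_0}),\qquad \HH=\Ker L\cap\Ker D^*\subset\Gamma(W).
\]
If $\varphi_t$ is the flow of $X\in\Gamma(\cA_P)$, Cartan's formula gives $DX=\frac{\dd}{\dd t}\big|_{t=0}\varphi_t^*x_0$. Differentiating $\cE(\varphi_t^*x_0)=0$, we obtain:
\begin{equation}\label{eq:LD}
LD=0 .
\end{equation}

\begin{definition}\label{def:chart}
An \emph{analytic chart} at $x_0$ is a map $\E(y)=x_0+\varepsilon\circ y$, defined for $C^0$-small $y\in\Gamma(W)$, with the following properties. The map $\varepsilon$ is a fibre-preserving map of $W$, defined near the zero section. It fixes the zero section, and its fibre derivative there is the identity. It extends to a smooth, fibrewise holomorphic map near the zero section of $W\otimes\CC$.

The \emph{slices} of this chart are the sets $\bS=\E(\cU)$, where $\cU$ is a $C^0$-small open neighbourhood of $0$ in $\Ker D^*\subset\Gamma(W)$.
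\end{definition}

The choice $\varepsilon=\Id$ gives the affine slice. The slice of \cite[\S 4.4]{BMS} is obtained from the exponential map of an $L^2$ metric $\int_M(|h|_g^2+c\,|a|_{g,\frc}^2)\,\nu_g$ with $c>0$ constant, and this too is an analytic chart. Indeed, the metric contains no derivatives, so its geodesics are computed fibre by fibre. In a local frame of $TM$ and an orthonormal frame of $\frG_P$, every fibre is the same real analytic Riemannian manifold up to scale. The exponential map of that manifold is real analytic.

We call a map from a ball in a finite-dimensional space to $\Gamma(W)$ \emph{analytic} if it extends to a complex ball as a map that is holomorphic into $C^r$ for every $r$. Its Taylor series then converges in the $C^\infty$ topology.

\section{The Kuranishi model}\label{sec:Kuranishi}

\subsection{Preliminaries}

We first record the implicit function theorem for elliptic equations in a convenient form. Let $V\to M$ be a Euclidean vector bundle and let $(T,t_0)$ be a pointed topological space. Consider nonlinear differential operators $N_t(y)=\phi_t\circ j^my$, $t\in T$. Here the $\phi_t$ are smooth fibre-preserving maps from a fixed neighbourhood of the zero section of $J^mV$ to $V$, depending continuously on $t$ in $C^\infty_{\mathrm{loc}}$. Fix $0<\alpha<1$.

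\begin{lemma}\label{lem:ift}
Suppose that $N_{t_0}(0)=0$ and that $Q=\dd_0N_{t_0}$ is elliptic of order $m$ and formally self-adjoint. Let $\Pi$ be the $L^2$ projection onto $\Ker Q$. Then there are an open ball $U$ about $0$ in $C^{m,\alpha}(V)$ and an open neighbourhood $T'$ of $t_0$ such that, for every $t\in T'$, the equation
\[
N_t(y)+\Pi y=0
\]
has exactly one solution $\psi(t)\in U$. This solution is smooth, and $\psi\colon T'\to C^r(V)$ is continuous for every $r$. Moreover, $\psi$ is smooth along every finite-dimensional family of parameters on which $\phi$ is jointly smooth.
\end{lemma}

\begin{proof}
By (A1) of Appendix \ref{app}, $Q+\Pi\colon C^{m,\alpha}\to C^{0,\alpha}$ is invertible. So (A3) gives $U$, $T'$ and a continuous map $\psi\colon T'\to U$. Shrink $T'$ so that $Q_t=\dd_{\psi(t)}N_t$ is elliptic and $Q_t+\Pi$ is invertible for all $t\in T'$. Since $\Pi\psi(t)$ is smooth, so is $\psi(t)$, by (A2). Thus $Q_t$ has smooth coefficients, and by linear regularity $Q_t+\Pi\colon C^{m+r,\alpha}\to C^{r,\alpha}$ is invertible for every $r$. Apply (A3) in these spaces at $(t,\psi(t))$. By uniqueness, the resulting local family of solutions is $\psi$.
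\end{proof}

\subsection{Infinitesimal theory}

The next lemma contains the only computation.

\begin{lemma}\label{lem:symbol}
The formally self-adjoint operator $Q=L^*L+(DD^*)^2$ is elliptic of order four, and $\Ker Q=\HH$. In particular, $\HH$ is finite-dimensional.
\end{lemma}

\begin{proof}
Second derivatives enter the first component of $\cE$ only through $\Ric^g$, and the second component only through the derivative of $F_A$. Up to a non-zero constant in each component, the principal symbols at $\xi\ne0$ are therefore (see \cite[1.174]{Besse} for the Ricci tensor):
\begin{align*}
\sigma_L(h,a)&=\big(|\xi|^2h-\xi\otimes h(\xi)-h(\xi)\otimes\xi+\tr(h)\,\xi\otimes\xi\,,\ |\xi|^2a-\xi\otimes a(\xi)\big),\\
\sigma_{D^*}(h,a)&=\big(h(\xi),\,a(\xi)\big).
\end{align*}
If both vanish, then $a=0$ and $|\xi|^2h+\tr(h)\,\xi\otimes\xi=0$. Evaluating on $(\xi,\xi)$ gives $\tr(h)=0$, and hence $h=0$. So $\sigma_Q=\sigma_L^*\sigma_L+(\sigma_{D^*}^*\sigma_{D^*})^2$ is positive definite. Finally, $\langle Qy,y\rangle=\|Ly\|^2+\|DD^*y\|^2$, and $DD^*y=0$ implies $\|D^*y\|^2=\langle DD^*y,y\rangle=0$.
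\end{proof}

From now on, $\Pi$ denotes the $L^2$ projection onto $\HH$.

\subsection{The main theorem}

As in \cite{BMS}, the statement is local, so the slice may have to be shrunk.

\begin{theorem}\label{thm:main}
Let $x_0$ be an Einstein-Yang-Mills pair and let $\bS=\E(\cU)$ be a slice of an analytic chart at $x_0$. There are an open neighbourhood $\bS'$ of $x_0$ in $\bS$, an open ball $B\subset\HH$ about $0$ and an analytic map $\psi\colon B\to\Ker D^*$, with $\psi(0)=0$ and $\Pi\psi(k)=k$, such that:
\begin{enumerate}[\upshape(i)]
\item $\cZ=\E(\psi(B))$ is a closed finite-dimensional analytic submanifold of $\bS'$, and $T_{x_0}\cZ=\HH$.
\item $\cE^{-1}(0)\cap\bS'$ is an analytic subset of $\cZ$. It is the image under $\E\circ\psi$ of the zero set of the analytic function:
\[
f\colon B\to\mathbb{R},\qquad f(k)=\|\cE(\E(\psi(k)))\|_{L^2}^2 .
\]
\item If $\E$ is $\cI$-equivariant, then $\psi$ is $\cI$-equivariant and $f$ is $\cI$-invariant.
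\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\cE$ is polynomial in $g^{-1}$ and in the $2$-jet of $(g,A)$. Hence:
\[
N_k(y)=L^*\cE(\E(y))+(DD^*)^2y-k
\]
is defined for small sections $y$ of $W\otimes\CC$ and for $k\in\HH\otimes\CC$, and has complex linear derivative. We have $N_0(0)=0$ and $\dd_0N_0=Q$. By Lemmas \ref{lem:ift} and \ref{lem:symbol}, for $k$ in a small ball Equation \eqref{eq:main} has a unique solution $\psi(k)$ in a $C^{4,\alpha}$-ball $U$. This solution is smooth and depends smoothly on $k$ in every $C^r$. Differentiating \eqref{eq:main} gives:
\[
\dd_k\psi=(\dd_{\psi(k)}N_k+\Pi)^{-1}\big|_{\HH\otimes\CC}.
\]
This is complex linear, so $\psi$ is holomorphic. At $k=0$ it is the inclusion, because $Q+\Pi$ is the identity on $\HH$. The equation commutes with complex conjugation, so by uniqueness $\psi$ is real on the real ball $B$. Uniqueness also gives (iii).

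The subspaces $\im L^*$, $\im D$ and $\HH$ are mutually orthogonal, by \eqref{eq:LD} and the definition of $\HH$. The three terms of \eqref{eq:main} lie in these three subspaces. Also, $(DD^*)^2y=0$ implies $DD^*y=0$, and hence $D^*y=0$. For smooth real $y$, Equation \eqref{eq:main} is therefore equivalent to:
\begin{equation}\label{eq:split}
L^*\cE(\E(y))=0,\qquad D^*y=0,\qquad \Pi y=k .
\end{equation}
In particular, $\psi(k)\in\Ker D^*$ and $\Pi\psi(k)=k$. Shrink $B$ so that $\psi(B)\subset\cU$, and set:
\[
\cU'=\{y\in\cU\cap U\mid\Pi y\in B\},\qquad \bS'=\E(\cU').
\]
Then $\psi(B)=\{y\in\cU'\mid y=\psi(\Pi y)\}$ is the graph of an analytic map over $B$, closed in $\cU'$ and tangent to $\HH$ at $0$. Since $\dd_0\E=\Id$, this proves (i).

If $y\in\cU'$ and $\cE(\E(y))=0$, then $y$ satisfies \eqref{eq:split} with $k=\Pi y$, so $y=\psi(k)$. Thus $\cE^{-1}(0)\cap\bS'$ lies in $\cZ$, where it is cut out by $f=0$. The function $f$ is analytic, since it is a continuous quadratic form evaluated on the analytic map $\cE\circ\E\circ\psi$. This proves (ii).
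\end{proof}

\begin{remark}
The equation $L^*\cE=0$ says that $\cE$ is orthogonal to $\im L$. So $\cZ$ is the manifold of Koiso's construction for the operator $\cE$. What has changed is the way it is shown to be a manifold.
\end{remark}

\section{The local moduli space}\label{sec:moduli}

In this section we use the affine chart $\E(y)=x_0+y$. We write $\Sigma=\Conf(P)\cap(x_0+\Ker D^*)$, which is $\cI$-invariant.

\subsection{Gauge fixing}

To a pair $x=(g,A)$ we associate the $\G$-invariant metric $\bar g_x=\pi^*g+\frc(A,A)$ on $P$. It satisfies $\bar g_{u^*x}=u^*\bar g_x$. For $X\in\Gamma(\cA_P)$ define $e(X)\colon P\to P$ by $e(X)(p)=\exp_p(X_p)$, using the metric $\bar g_{x_0}$. Then $e$ is a homeomorphism from a $C^1$-neighbourhood of $0$ onto a $C^1$-neighbourhood of $\Id$ in $\Aut(P)$. Moreover, $e(\iota^*X)=\iota^{-1}e(X)\iota$ for $\iota\in\cI$.

\begin{proposition}\label{prop:gauge}
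There are an open neighbourhood $\cV$ of $x_0$ in $\Conf(P)$ and a continuous map $\gamma\colon\cV\to\Aut(P)$, smooth along smooth finite-dimensional families, such that:
\begin{enumerate}[\upshape(a)]
\item $\gamma(x)^*x\in\Sigma$ for all $x\in\cV$, and $\gamma=\Id$ on $\Sigma\cap\cV$. If $\iota\in\cI$ and $x,\iota^*x\in\cV$, then $\gamma(\iota^*x)=\iota^{-1}\gamma(x)\iota$.
\item If $u\in\Aut(P)$ and both $x$ and $u^*x$ lie in $\Sigma\cap\cV$, then $u\in\cI$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbol $(v,\tau)\mapsto(\xi\otimes v+v\otimes\xi,\ \xi\otimes\tau)$ of $D$ is injective, so $D^*D$ is elliptic. Let $\Pi_0$ be the projection onto its kernel $\Ker D$. The value of $e(X)^*x$ at a point depends only on the $1$-jet of $X$ there. Hence Lemma \ref{lem:ift} applies to the second-order equation:
\[
D^*(e(X)^*x-x_0)+(\Pi_0X-Y)=0,
\]
with parameter $(x,Y)\in\Conf(P)\times\Ker D$ near $(x_0,0)$ and with $Q=D^*D$. Again the terms are orthogonal. So for all such $(x,Y)$ there is exactly one smooth $X$ in a fixed small $C^{2,\alpha}$-ball satisfying:
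\begin{equation}\label{eq:gauge}
e(X)^*x\in\Sigma,\qquad \Pi_0X=Y .
\end{equation}
Take $Y=0$ and put $\gamma(x)=e(X)$. Then (a) follows from uniqueness.

Suppose that (b) fails however small $\cV$ is. Then there are $x_i,x_i'\to x_0$ in $\Sigma$ and $u_i\notin\cI$ with $u_i^*x_i=x_i'$. Each $u_i$ is an isometry from $\bar g_{x_i'}$ to $\bar g_{x_i}$, so the differentials $\dd u_i$ are uniformly bounded. In local coordinates, an isometry $u$ between metrics with Christoffel symbols $\Gamma'$ and $\Gamma$ satisfies:
\[
\partial_a\partial_bu^c=\Gamma'^{\,d}_{ab}\,\partial_du^c-(\Gamma^c_{de}\circ u)\,\partial_au^d\,\partial_bu^e .
\]
By induction, all derivatives of $u_i$ are uniformly bounded, and likewise those of $u_i^{-1}$. By Arzel\`a-Ascoli, a subsequence of $u_i$ converges in $C^\infty$ to an automorphism $\iota$, and $\iota\in\cI$. Replacing $u_i$ by $u_i\iota^{-1}$, we may assume that $u_i=e(X_i)$ with $X_i\to0$.

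The time-one flow of a small $Y\in\Ker D$ belongs to $\cI$. Write it as $e(X_Y)$. The map $Y\mapsto\Pi_0X_Y$ of the finite-dimensional space $\Ker D$ has the identity as derivative at $0$. So there are $Y_i\to0$ with $\Pi_0X_{Y_i}=\Pi_0X_i$. Both $e(X_i)$ and $e(X_{Y_i})$ carry $x_i$ into $\Sigma$. Uniqueness in \eqref{eq:gauge} gives $u_i=e(X_{Y_i})\in\cI$ for large $i$, a contradiction.
\end{proof}

\subsection{The quotient by the isotropy group}

Apply Theorem \ref{thm:main} to an affine slice $\bS\subset\Sigma\cap\cV$, and write $x(k)=x_0+\psi(k)$.

\begin{theorem}\label{thm:moduli}
The map $k\mapsto[x(k)]$ induces a homeomorphism from $f^{-1}(0)/\cI$ onto an open neighbourhood of $[x_0]$ in $\frM$. In particular, if $\HH=0$ then $[x_0]$ is isolated in $\frM$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $k\mapsto x(k)$ is an $\cI$-equivariant homeomorphism from $f^{-1}(0)$ onto $\cE^{-1}(0)\cap\bS'$. The projection of the latter set to $\frM$ is continuous, and its fibres are the $\cI$-orbits by Proposition \ref{prop:gauge}(b). It remains to see that it is open. If $O$ is open in $\cE^{-1}(0)\cap\bS'$, then by Proposition \ref{prop:gauge}(a) the set:
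\[
\{x\in\cE^{-1}(0)\cap\cV\mid\gamma(x)^*x\in O\}
\]
is open in $\cE^{-1}(0)$, contains $O$, and has the same image in $\frM$ as $O$. This image is open, because the quotient map of a group action is open.
\end{proof}

\subsection{Arbitrary smooth slices}

Finally, let $\widetilde\bS$ be any slice at $x_0$ in the sense of \cite[Definition 2.2]{DR}, with tangent space $\Ker D^*$. It need not carry an analytic structure. We use two properties from \cite[\S 2.2]{DR}. First, an automorphism that carries a point of $\widetilde\bS$ into $\widetilde\bS$ belongs to $\cI$. Second, there is a smooth $\Aut(P)$-equivariant retraction $p$ of an invariant open neighbourhood of the orbit of $x_0$ onto that orbit, with $p^{-1}(x_0)=\widetilde\bS$.

\begin{corollary}\label{cor:any}
After shrinking $B$, there is a smooth embedding $j\colon B\to\widetilde\bS$ with $j(0)=x_0$ and $T_{x_0}j(B)=\HH$, such that $\cE^{-1}(0)\cap\widetilde\bS$ coincides with $j(f^{-1}(0))$ near $x_0$.
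\end{corollary}

\begin{proof}
For small $k$ put $w(k)=\gamma(p(x(k)))$ and $j(k)=w(k)^*x(k)$. The map $j$ is smooth and $\cI$-equivariant. The point $p(j(k))=w(k)^*p(x(k))$ lies both in $\Sigma\cap\cV$ and in the orbit of $x_0$. It therefore equals $x_0$, by Proposition \ref{prop:gauge}(b), and so $j(k)\in\widetilde\bS$. Next, $\dd_0j(k)-k$ lies in $\im D\cap\Ker D^*=0$. Thus $j$ is an immersion at $0$ with finite-dimensional domain, and hence an embedding near $0$.

Clearly $j(k)$ is a solution if and only if $f(k)=0$. Conversely, let $s\in\widetilde\bS$ be a solution near $x_0$. By Theorem \ref{thm:main}, $\gamma(s)^*s=x(k)$ for some small $k$ with $f(k)=0$. Then $s$ and $j(k)$ are points of $\widetilde\bS$ in the same orbit. Hence $s=\iota^*j(k)=j(\iota^*k)$ for some $\iota\in\cI$, and $f(\iota^*k)=0$.
\end{proof}

\appendix

\section{Standard facts from elliptic theory}\label{app}

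The following facts about sections of vector bundles over a closed manifold are the only analytic input of Lemma \ref{lem:ift}. For the elliptic theory see \cite[Appendix]{Besse} and \cite[Chapter 6]{Morrey}.

\begin{enumerate}[(A1)]
\item Let $Q$ be a linear elliptic operator of order $m$ with smooth coefficients. If $y\in C^{m,\alpha}$ and $Qy\in C^{r,\alpha}$, then $y\in C^{m+r,\alpha}$. The kernel of $Q$ is finite-dimensional. If $Q$ is formally self-adjoint and $\Pi$ is the $L^2$ projection onto its kernel, then $Q+\Pi\colon C^{m+r,\alpha}\to C^{r,\alpha}$ is an isomorphism for all $r\geq0$.

\item If $y\in C^{m,\alpha}$ solves a nonlinear system of order $m$ with smooth data, and the linearization at $y$ is elliptic, then $y$ is smooth.

\item For smooth $\phi$, the map $y\mapsto\phi\circ j^my$ is smooth from its domain in $C^{m+r,\alpha}$ to $C^{r,\alpha}$. This map and its derivative are jointly continuous in $(\phi,y)$. The Banach space implicit function theorem therefore applies to $N_t(y)+\Pi y=0$ near any solution at which the derivative in $y$ is invertible. It gives a solution that is unique in a small ball and continuous in $t$. This solution is smooth in any finite-dimensional parameter on which $\phi$ depends smoothly.
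\end{enumerate}

\end{document}
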